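\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\X{{\mathbb X}}
\def\A{{\mathbb A}}
\def\SG{{\mathfrak S}}
\def\Sol{{\mathcal S}}
\def\Sym{\mathit{Sym}}
\def\QSym{\mathit{QSym}}
\def\WSym{\mathbf{WSym}}
\def\WQSym{\mathbf{WQSym}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Puz}{Puz}

\title[The cancellation equation on a graph]
{Quasi-symmetric functions\\ and the cancellation equation on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, F\'eray, Novelli and Thibon identified with quasi-symmetric functions
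the stable polynomials from which two equal consecutive variables drop out.
We prove a version of their theorem in finitely many variables and over any
commutative ring, and we solve the same equation over $\C$ on every connected
graph. An infinite graph gives constants, symmetric functions, quasi-symmetric
functions, or an explicit algebra between the last two. For a finite graph, the
solutions and their Hilbert series are described by a sliding puzzle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph, finite or infinite. This paper solves
the following problem:
\begin{quote}
Describe the algebra $\Sol(G)$ of complex polynomials\footnote{For infinite
$V$, we mean formal series of bounded degree, see Section~\ref{SectDef}.}
$f$ in the variables $(x_v)_{v\in V}$ such that, for every edge $uv$,
\begin{equation}\label{EqCancel}
 f|_{x_u=x_v=t}\quad\text{does not depend on }t.
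\end{equation}
\end{quote}

\subsection{Motivation: two known cases of Equation \eqref{EqCancel}}

A Young diagram is encoded by its interlacing coordinates
$x_1\ge\dots\ge x_{2m+1}$, and two equal consecutive coordinates can be erased
without changing the diagram. This led J.-C.~Aval, V.~F\'eray, J.-C.~Novelli and
J.-Y.~Thibon to the equation
\begin{equation}\label{EqAFNT}
 f(x_1,x_2,\dots)|_{x_i=x_{i+1}}=f(x_1,\dots,x_{i-1},x_{i+2},\dots),
\end{equation}
which implies \eqref{EqCancel} on the one-way infinite path. Their main theorem
\cite[Theorem 1.1]{AFNT}, also presented in \cite{AFNT2}, says that its
solutions form an algebra isomorphic to the algebra $\QSym$ of quasi-symmetric
functions. The isomorphism is the evaluation on the virtual alphabet
$\X=\ominus(x_1)\oplus(x_2)\ominus(x_3)\cdots$.

They compare this with a theorem of J.~R.~Stembridge \cite{Ste}, which concerns
a complete bipartite graph with sides $X$ and $Y$. The solutions of
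\eqref{EqCancel} that are \emph{symmetric in each side} are generated by the
power sums $\sum_{v\in X}x_v^k-\sum_{v\in Y}x_v^k$. The comparison raises two
questions. Stembridge works with a fixed finite number of variables: can this
be done for quasi-symmetric functions? And what happens on the other graphs?

The idea of changing the graph appears in a paper of G.~Chelnokov and
M.~Turevskii \cite{CT}. They treat symmetric polynomials on the complete graph
with the substitution $x_u=-x_v$, a case also found in the work of P.~Pragacz
\cite{Pra}. The operation of changing two equal neighbouring values is
familiar in physics as the pair-flip dynamics, see \cite{CN,Hart}. We know of no
earlier description of $\Sol(G)$ for general $G$.

\subsection{Solution on a path}

Let $J$ be an interval of $\Z$, finite or not, and let
$\eps=(\eps_j)_{j\in J}$ be a sequence of signs. Denote by $\X_\eps$ the virtual
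alphabet in which $x_j$ is added if $\eps_j=1$ and subtracted if $\eps_j=-1$
(see Section~\ref{SubsectQSym}). The first question is answered in
Section~\ref{SectPath}.

\begin{theorem}\label{ThmPath}
Over any commutative ring, a polynomial $f$ in $(x_j)_{j\in J}$ has the form
$F(\X_\eps)$ with $F\in\QSym$ if and only if, whenever $j,j+1\in J$,
\begin{align}
 &f|_{x_j=x_{j+1}=t}\ \text{ does not depend on $t$}
   &&\text{if }\eps_j\ne\eps_{j+1},\label{EqDiffSigns}\\
 &f|_{x_j=t,\,x_{j+1}=0}=f|_{x_j=0,\,x_{j+1}=t}
   &&\text{if }\eps_j=\eps_{j+1}.\label{EqSameSigns}
\end{align}
These polynomials have as a basis the monomial functions $M_I(\X_\eps)$, where
$I$ is a composition with at most $|J|$ parts.
\end{theorem}

The theorem of \cite{AFNT} follows by taking $J=\{1,2,\dots\}$ and
$\eps_j=(-1)^j$. For finite $J$, we learn in addition that every solution in $n$
variables extends to a solution of \eqref{EqAFNT}. So a polynomial function on
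Young diagrams made of at most $m$ rectangles extends to a quasi-symmetric
function on all diagrams (Corollary~\ref{CorYoung}). When all signs are
positive, we recover a known characterization of quasi-symmetric polynomials,
see \cite[Section 2]{NST}.

\subsection{Solution on an arbitrary graph}

Our two main results answer the second question. Call \emph{comet} a graph
obtained from a finite connected graph $H$ by attaching an infinite path
$\rho_1,\rho_2,\dots$ at a vertex $\rho_1$ which has at least two neighbours in
$H$. A bipartite comet has \emph{shape} $(r,s)$ if $H$ has $r$ vertices at odd
distance from $\rho_1$, and $s$ vertices at positive even distance. Thus
$r\ge2$ and $s\ge0$.

Let $\eps(r,s)$ consist of $s$ signs $-$, then $r$ signs $+$, then
$-,+,-,+,\dots$. We denote by $\QSym_{r,s}$ the algebra of those $F\in\QSym$
for which $F(\X_{\eps(r,s)})$ is symmetric in the first $s$ variables and in the
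next $r$ variables. Put $(q)_n=(1-q)\cdots(1-q^n)$.

\begin{theorem}\label{ThmInfinite}
Let $G$ be an infinite connected graph.
\begin{enumerate}
\item[(i)] If $G$ is a one-way or two-way infinite path, then
$\Sol(G)\simeq\QSym$.
\item[(ii)] If $G$ is a bipartite comet of shape $(r,s)$, then
$\Sol(G)\simeq\QSym_{r,s}$. This algebra lies strictly between the algebra
$\Sym$ of symmetric functions and $\QSym$. Its Hilbert series is
\begin{equation}\label{EqHilbComet}
 \sum_{k=0}^{\min(r,s)}\frac{q^{(r-k)(s-k)}}{(q)_{r-k}\,(q)_{s-k}}
 +\frac{q^{r(s+1)+1}}{(1-2q)\,(q)_r\,(q)_s}.
\end{equation}
\item[(iii)] If $G$ is any other bipartite graph, with sides $V_+$ and $V_-$,
then $\Sol(G)\simeq\Sym$. It is freely generated by the series
$\sum_{v\in V_+}x_v^k-\sum_{v\in V_-}x_v^k$, for $k\ge1$.
\item[(iv)] If $G$ is not bipartite, then $\Sol(G)=\C$.
\end{enumerate}
\end{theorem}

Hence paths are the only infinite graphs that give all of $\QSym$. In case
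(iii), the symmetry assumed by Stembridge is a consequence of the equation.

When $G$ is finite, every multiple of
\[\Delta_G=\prod_{uv\in E}(x_u-x_v)\]
is a solution (the edges are oriented arbitrarily). To find the other solutions,
we attach to a triangle-free graph $G$ a \emph{derived graph} $G'$ with two
vertices fewer, and a group $\Pi(G)$ of automorphisms of $G'$. Both are computed
explicitly in Theorem~\ref{ThmDerived}. For instance, if $G$ is a tree, $G'$ is
obtained by replacing each vertex $v$ by $\deg(v)-1$ copies, and $\Pi(G)$
permutes the copies of each vertex arbitrarily.

Put $G_0=G$ and $\Pi_0=\{1\}$. As long as $G_k=(V_k,E_k)$ has an edge and no
triangle, put $G_{k+1}=G_k'$ and $\Pi_{k+1}=\Pi(G_k)$. Let $G_K$ be the last
graph obtained. Set $\eta=1$ if it contains a triangle, and $\eta=0$ otherwise.

\begin{theorem}\label{ThmFinite}
For every finite connected graph $G$, the algebra $\Sol(G)$ has a chain of
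homogeneous ideals whose successive quotients are the spaces of invariants
\[\big(\Delta_{G_k}\,\C[x_v:v\in V_k]\big)^{\Pi_k},\qquad 0\le k\le K,\]
followed by $\C$ if $\eta=1$. Its Hilbert series is
\begin{equation}\label{EqHilbFinite}
 \eta+\sum_{k=0}^K\frac{q^{|E_k|}}{|\Pi_k|}\sum_{\pi\in\Pi_k}
 \chi_k(\pi)\prod_{c\text{ cycle of }\pi}\frac1{1-q^{|c|}},
\end{equation}
where the sign $\chi_k(\pi)$ is given by
$\pi\Delta_{G_k}=\chi_k(\pi)\Delta_{G_k}$.
\end{theorem}

We prove Theorem~\ref{ThmFinite} in Section~\ref{SectFinite} and
Theorem~\ref{ThmInfinite} in Section~\ref{SectInfinite}.

\subsection{Noncommuting variables}

In noncommuting variables, the solutions of \eqref{EqAFNT} form an algebra
isomorphic to the algebra $\WQSym$ of word quasi-symmetric functions
\cite[Theorem 1.2]{AFNT}. We extend this result in Section~\ref{SectNC}. Let
$\WSym$ be the algebra of symmetric functions in noncommuting variables.

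\begin{theorem}\label{ThmNC}
Theorem~\ref{ThmPath} and the four isomorphisms of Theorem~\ref{ThmInfinite}
hold in noncommuting variables, with $\WQSym$ and $\WSym$ in place of $\QSym$
and $\Sym$. The basis in Theorem~\ref{ThmPath} is then indexed by the packed
words with at most $|J|$ distinct letters.
\end{theorem}

\section{Definitions and first properties}\label{SectDef}

\subsection{Polynomials}

For a set $V$, we write $\C[V]$ for the algebra of formal linear combinations,
of bounded degree, of monomials in $(x_v)_{v\in V}$, and we call its elements
polynomials. For $V=\{1,2,\dots\}$, these are the stable polynomials of
\cite{AFNT}. We say that $f$ \emph{cancels along} a pair $e=uv$ if
\eqref{EqCancel} holds. We then denote the result of the substitution by
$f_e\in\C[V\setminus e]$. It is also obtained by setting $x_u=x_v=0$. The space
$\Sol(G)$ is a graded subalgebra of $\C[V]$, and its definition does not require
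$G$ to be connected.

\subsection{Quasi-symmetric functions of a signed alphabet}\label{SubsectQSym}

The algebra $\QSym$, due to I.~Gessel \cite{Ges}, has the basis
\[M_I=\sum_{j_1<\dots<j_r}x_{j_1}^{i_1}\cdots x_{j_r}^{i_r},\]
where $I=(i_1,\dots,i_r)$ runs over compositions, that is, finite sequences of
positive integers.

Given $J$ and $\eps$, call a sequence $j_1\le\dots\le j_r$ in $J$
\emph{admissible} if its repeated entries all have sign $-1$. Set
\begin{equation}\label{EqDefM}
 M_I(\X_\eps)=\sum_{(j_1,\dots,j_r)\text{ admissible}}
 \eps_{j_1}\cdots\eps_{j_r}\;x_{j_1}^{i_1}\cdots x_{j_r}^{i_r},
\end{equation}
and define $F(\X_\eps)$ by linearity. This is the usual evaluation on a sum and
difference of one-letter alphabets, given by the coproduct and the antipode of
$\QSym$ \cite[Section 2.3]{AFNT}. In particular, $F\mapsto F(\X_\eps)$ is an
algebra morphism; a direct proof is recalled in Section~\ref{SectNC}. Up to
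signs, this is also the evaluation on a super alphabet used in
\cite[Section 4]{HHL}.

\subsection{Two consequences of the equation}

The following lemmas hold over any commutative ring.

\begin{lemma}\label{LemSlide}
If $f$ cancels along two distinct pairs $uv$ and $vw$, then $f_{uv}$ is obtained
from $f_{vw}$ by replacing $x_u$ with $x_w$.
\end{lemma}

\begin{proof}
Both are the result of replacing $x_u$ and $x_v$ with $x_w$ in $f$.
\end{proof}

By iteration, a polynomial $h$ in $n$ variables that cancels along all
consecutive pairs satisfies
\begin{equation}\label{EqSlidePath}
 h(t,t,y_1,\dots,y_{n-2})=h(y_1,\dots,y_{n-2},t',t').
\end{equation}

Let $U\subseteq V$. The \emph{$U$-support} of a monomial is the set of $u\in U$
such that $x_u$ occurs in it. The \emph{$U$-width} of a nonzero polynomial is
the largest size of the $U$-support of one of its monomials. We omit $U$ when
$U=V$. The next lemma is a variant of the comparison of coefficients made in
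\cite[Section 3]{AFNT}. We look only at the largest supports, where the
relations have two terms.

\begin{lemma}\label{LemWidth}
Let $f\ne0$ have $U$-width $k$.
\begin{enumerate}
\item[(i)] Suppose that $f$ cancels along $uv$, with $u,v\in U$. Let $m$ be a
monomial whose $U$-support has size $k$ and contains $u$ but not $v$. Let $m'$
be obtained from $m$ by replacing $x_u$ with $x_v$. Then $m$ and $m'$ have
opposite coefficients in $f$.
\item[(ii)] Suppose that $f$ cancels along the edges of a connected graph on
$U$. Then every $k$-subset of $U$ is the $U$-support of a monomial of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $m$ in $f|_{x_v=x_u}$ is zero. The monomials that become $m$
under this substitution are $m$, $m'$, and monomials whose $U$-support has size
$k+1$. The latter do not occur in $f$, whence (i).

For (ii), consider the nonempty family of $k$-subsets which are $U$-supports of
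monomials of $f$. It suffices to show that, in a member $A$, any $a\in A$ can be
replaced with any $b\in U\setminus A$. If $a$ and $b$ are adjacent, this is (i).
Otherwise, let $c$ follow $a$ on a shortest path to $b$, and use induction on
the distance. If $c\notin A$, replace $a$ with $c$ and then $c$ with $b$. If
$c\in A$, replace $c$ with $b$ and then $a$ with $c$.
\end{proof}

\section{Solution on a path}\label{SectPath}

\subsection{Proof of Theorem~\ref{ThmPath}}

In noncommuting variables $z_j$, consider the ordered product
\begin{equation}\label{EqProduct}
 \prod_{j\in J}^{\rightarrow}(1+z_j)^{\eps_j}
 =\sum_{r\ge0}\ \sum_{(j_1,\dots,j_r)\text{ admissible}}
 \eps_{j_1}\cdots\eps_{j_r}\;z_{j_1}\cdots z_{j_r}.
\end{equation}
It satisfies \eqref{EqDiffSigns} and \eqref{EqSameSigns}, and so does its
component of degree $r$. The linear map
$z_{j_1}\cdots z_{j_r}\mapsto x_{j_1}^{i_1}\cdots x_{j_r}^{i_r}$ sends this
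component to $M_I(\X_\eps)$. It commutes with replacing a variable by another
one or by zero. Hence $M_I(\X_\eps)$ satisfies the conditions for every $I$.

Suppose that $I$ has $r\le|J|$ parts. Then $M_I(\X_\eps)$ has width $r$, and its
monomials with a support of size $r$ are the terms of \eqref{EqDefM} with
$j_1<\dots<j_r$. Each of them determines $I$ and has coefficient $\pm1$. So
these $M_I(\X_\eps)$ are linearly independent.

Finally, let $f\ne0$ satisfy the conditions, and let $r\le|J|$ be its width.
Consider the coefficient in $f$ of $x_{j_1}^{i_1}\cdots x_{j_r}^{i_r}$, where
$j_1<\dots<j_r$. Replacing an index $j$ with an unused index $j+1$ multiplies it
by $\eps_j\eps_{j+1}$. This follows from Lemma~\ref{LemWidth}(i) if the two
signs differ, and from \eqref{EqSameSigns} if they agree. Any two increasing
$r$-tuples are linked by such steps and their inverses. The coefficient is
therefore $c_I\,\eps_{j_1}\cdots\eps_{j_r}$, where $c_I$ depends only on $I$.
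Only finitely many $c_I$ are nonzero, as $f$ has bounded degree. Now
$f-\sum_Ic_IM_I(\X_\eps)$ is zero or has smaller width, and we conclude by
induction.\qed

\subsection{Application to Young diagrams}

The diagram with multirectangular coordinates
$p_1,\dots,p_m,q_1,\dots,q_m\in\Z_{\ge0}$ has $p_i$ rows of length
$q_i+\dots+q_m$, for each $i$. The corresponding interlacing coordinates satisfy
\begin{equation}\label{EqCoord}
 p_i=x_{2i-1}-x_{2i},\qquad q_i=x_{2i}-x_{2i+1},
\end{equation}
see \cite[Section 4.2]{AFNT}. A \emph{quasi-symmetric function on Young
diagrams} is the evaluation of some $F(\X)$ at the interlacing coordinates. In
\cite{AFNT}, these functions are characterized by a compatible sequence of
polynomials, one for each $m$. A single polynomial is enough to obtain one.

\begin{corollary}\label{CorYoung}
Fix $m\ge1$, and let $h$ be a complex polynomial in
$p_1,\dots,p_m,q_1,\dots,q_m$ whose value at nonnegative integers depends only
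on the diagram. Then $h$ is the restriction of a quasi-symmetric function on
Young diagrams.
\end{corollary}

\begin{proof}
When $q_i=0$, the diagram depends on $p_i$ and $p_{i+1}$ only through their sum,
and for $i=m$ it does not depend on $p_m$. When $p_i=0$, it depends on $q_{i-1}$
and $q_i$ only through their sum, and for $i=1$ it does not depend on $q_1$.
The same statements hold for $h$, as polynomial identities. After the
substitution \eqref{EqCoord}, they say that $h$ cancels along consecutive pairs
among $x_1,\dots,x_{2m+1}$. Apply Theorem~\ref{ThmPath} with $\eps_j=(-1)^j$.
\end{proof}

\section{Solution on a finite graph}\label{SectFinite}

In this section, $G$ is finite and connected, with at least one edge. By
Lemma~\ref{LemSlide}, if $f\in\Sol(G)$ and $f_e=0$ for one edge $e$, then
$f_e=0$ for all edges. Thus, for any edge $e$,
\begin{equation}\label{EqKernel}
 \{f\in\Sol(G):f_e=0\}=\Delta_G\,\C[V].
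\end{equation}
Restricting to a hyperplane and dividing by a product of linear forms is the
standard induction for supersymmetric polynomials, see \cite{Ste,CT}. The work
here is to find the image of $f\mapsto f_e$.

\subsection{Graphs with a triangle}

\begin{proposition}\label{PropTriangle}
If $G$ contains a triangle, then $\Sol(G)=\C\oplus\Delta_G\,\C[V]$.
\end{proposition}

\begin{proof}
Let $uvw$ be a triangle and $f\in\Sol(G)$. On the subspace $x_u=x_v=x_w$, the
polynomials $(\partial_u+\partial_v)f$, $(\partial_v+\partial_w)f$ and
$(\partial_u+\partial_w)f$ vanish. So $\partial_wf$ vanishes there, which means
that $f_{uv}$ does not depend on $x_w$. By Lemma~\ref{LemSlide}, the polynomials
$f_{uv}$, $f_{vw}$ and $f_{uw}$ are then equal.

Let $z$ be another vertex. Take a shortest path from the triangle to $z$; we may
assume that it starts at $w$. Then $f_{uv}$ cancels along the edges of this
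path. A polynomial that is independent of $x_a$ and cancels along $ab$ is
independent of $x_b$. Hence $f_{uv}$ is independent of $x_z$. It is therefore
constant, and \eqref{EqKernel} gives the result.
\end{proof}

\subsection{A sliding puzzle}\label{SubsectPuzzle}

From here to the end of Section~\ref{SubsectDerived}, $G$ has no triangle. Put
a domino on an edge $e_0$, and a token on each vertex of $V'=V\setminus e_0$.
We identify the set of tokens with $V'$. Suppose that the domino lies on $vw$,
and let $u\ne w$ be a neighbour of $v$. A \emph{move with pivot $v$} turns the
domino to $uv$ and carries the token on $u$ to $w$. A \emph{position} is an
arrangement that can be reached from the initial one. Moves are reversible, and
the domino can be brought to any edge.

Let $\Pi=\Pi(G)$ be the set of permutations of the tokens produced by sequences
of moves that bring the domino back to where it started. Moves commute with
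renaming the tokens. So $\Pi$ is a group, it does not depend on the starting
position, and the positions with the domino on a given edge form one
$\Pi$-orbit. The \emph{derived graph} $G'$ has vertex set $V'$, and two tokens
are adjacent in $G'$ if they stand on adjacent vertices in some position. The
group $\Pi$ acts on $G'$ by automorphisms.

We shall use three sequences of moves.
\begin{enumerate}
\item[(M1)] Let $v_1,\dots,v_l$ be a path. Moving the domino along it, from
$v_1v_2$ to $v_{l-1}v_l$, carries the token on $v_{i+2}$ to $v_i$ for each $i$.
\item[(M2)] Let $w,u,u'$ be distinct neighbours of $v$. Turning the domino from
$vw$ to $vu$, then to $vu'$ and back to $vw$ exchanges the tokens on $u$ and
$u'$.
\item[(M3)] Let the domino lie on a cycle of length $L$, whose tokens are
$\tau_1,\dots,\tau_{L-2}$ in this order. Moving the domino once around the cycle
shows that $\Pi$ contains the rotation $\tau_i\mapsto\tau_{i+2}$, with indices
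modulo $L-2$.
\end{enumerate}
In each case, the other tokens stay in place.

\subsection{An exact sequence}

We need an elementary gluing lemma.

\begin{lemma}\label{LemGlue}
Let $\ell_1,\dots,\ell_N$ be linear forms such that any family of at most three
of them is independent, and let $H_i=\ker\ell_i$. Let $g_i$ be a polynomial
function on $H_i$, with $g_i=g_j$ on $H_i\cap H_j$ for all $i,j$. Then some
polynomial restricts to $g_i$ on $H_i$ for every $i$.
\end{lemma}

\begin{proof}
By induction, take $f$ with the required restrictions for $i<N$. On $H_N$, the
function $g_N-f$ vanishes on the distinct hyperplanes $H_i\cap H_N$. So it is
the restriction of $\ell_1\cdots\ell_{N-1}h$ for some polynomial $h$. Then
$f+\ell_1\cdots\ell_{N-1}h$ has all the required restrictions.
\end{proof}

\begin{proposition}\label{PropExact}
The map $f\mapsto f_{e_0}$ gives an exact sequence
\[0\longrightarrow\Delta_G\,\C[V]\longrightarrow\Sol(G)\longrightarrow
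 \Sol(G')^{\Pi}\longrightarrow0.\]
\end{proposition}

\begin{proof}
For $g\in\C[V']$ and a position $P$, let $g^P$ be obtained by replacing the
variable of each token with the variable of the vertex on which it stands.
Suppose that $g=f_{e_0}$, with $f\in\Sol(G)$. By Lemma~\ref{LemSlide}, we have
$g^P=f_e$ whenever the domino of $P$ lies on $e$. Taking $e=e_0$ shows that $g$
is $\Pi$-invariant. Since $f_e$ cancels along the edges disjoint from $e$, we
also have $g\in\Sol(G')$. The kernel is given by \eqref{EqKernel}.

Conversely, let $g\in\Sol(G')^\Pi$. For an edge $e=uv$, put $g_e=g^P$, where $P$
is any position with the domino on $e$. By invariance, the choice of $P$ does
not matter. We view $g_e$ as a function on the hyperplane $H_e=\{x_u=x_v\}$,
independent of the common value of $x_u$ and $x_v$. Let us check that
$g_e=g_{e'}$ on $H_e\cap H_{e'}$.

If $e=vw$ and $e'=uv$, then $g_{e'}$ is obtained from $g_e$ by replacing $x_u$
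with $x_w$. These variables are equal on $H_e\cap H_{e'}$.

If $e$ and $e'$ are disjoint, take a path $v_1,\dots,v_l$ with $e=v_1v_2$ and
$e'=v_{l-1}v_l$. Put $y_i=x_{v_i}$ and write $g_e=h(y_3,\dots,y_l)$, omitting
the variables outside the path. By (M1), we have
$g_{e'}=h(y_1,\dots,y_{l-2})$. Since $g\in\Sol(G')$, the polynomial $h$ cancels
along consecutive pairs. So \eqref{EqSlidePath} gives $g_e=g_{e'}$ when
$y_1=y_2$ and $y_{l-1}=y_l$.

As $G$ has no triangle, any three edges form a forest, and their linear forms
are independent. Lemma~\ref{LemGlue} yields a polynomial $f$ that restricts to
$g_e$ on each $H_e$. Then $f\in\Sol(G)$ and $f_{e_0}=g$.
\end{proof}

In order to iterate, we must allow a group on the middle term.

\begin{corollary}\label{CorExact}
Let $W$ be a group of automorphisms of $G$. Assume either that the vertices in
each $W$-orbit have the same neighbours, or that $G$ is a cycle and $W$ is
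generated by the rotation by two steps. Then the sequence
\[0\longrightarrow\big(\Delta_G\,\C[V]\big)^W\longrightarrow\Sol(G)^W
 \longrightarrow\Sol(G')^{\Pi}\longrightarrow0\]
is exact.
\end{corollary}

\begin{proof}
By averaging, it is enough to show that $W$ acts trivially on
$\Sol(G)/\Delta_G\C[V]$. In the first case, each element of $W$ is a product of
transpositions $\sigma=(u\,u')$ of vertices with the same neighbours. Such a
$\sigma$ is an automorphism of $G$. If $v$ is a neighbour of $u$,
Lemma~\ref{LemSlide} gives $(\sigma f)_{uv}=f_{uv}$ for all $f\in\Sol(G)$. In
the second case, \eqref{EqSlidePath} shows that $f(x_1,\dots,x_n)$ and
$f(x_3,\dots,x_n,x_1,x_2)$ agree when $x_1=x_2$. In both cases, we conclude by
\eqref{EqKernel}.
\end{proof}

\subsection{Computation of the derived graph}\label{SubsectDerived}

The \emph{blocks} of $G$ are its bridges and its maximal $2$-connected
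subgraphs. Consider the equivalence relation on $V$ generated by the pairs of
vertices joined by a path of length two inside a block. Let $T$ be the quotient
graph: two classes, possibly equal, are adjacent if an edge of $G$ joins them.

One can build $G$ by attaching its blocks one by one, each at a single vertex.
Attaching a bipartite block adds a pendant edge to $T$, whose ends contain the
two sides of the block. A non-bipartite block lies in a single class and gives
it a loop. So $T$ is a tree, possibly with loops.

A \emph{branch vertex} is a vertex of $G$ of degree at least $3$, and a class is
\emph{branched} if it contains one. For a class $\gamma$, let $N(\gamma)$ be the
set of vertices with a neighbour in $\gamma$. Let $H_\gamma$ be the simple graph
on $N(\gamma)$ in which two vertices are adjacent if they have a common
neighbour in $\gamma$.

We also need the ordinary sliding puzzle on a connected graph $H$. There, all
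vertices but one carry a token, and a move slides a token along an edge to the
empty vertex. Let $\Puz(H)$ be the group of permutations obtained when the empty
vertex returns to its place. R.~M.~Wilson \cite{Wil} determined this group for
every simple $2$-connected graph $H$ on $m+1$ vertices. It is cyclic of order
$m$ if $H$ is a cycle. It is $\mathrm{PGL}_2(5)$, acting on the projective line,
if $H$ is the graph $\theta_0$ made of a hexagon and a vertex joined to two
opposite corners. In all other cases, it is the alternating group if $H$ is
bipartite, and the symmetric group if it is not.

\begin{theorem}\label{ThmDerived}
If $G$ is a cycle of length $n\ge5$, then $G'$ is a cycle of length $n-2$, and
$\Pi$ is generated by its rotation by two steps. Otherwise, the tokens are
partitioned into sets $D_\gamma$ indexed by the classes, where the token
$u\in V'$ belongs to $D_\gamma$ if the second vertex of a path from $u$ to $e_0$
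lies in $\gamma$. Moreover:
\begin{enumerate}
\item[(i)] $|D_\gamma|=|N(\gamma)|-1$ if $\gamma$ has no loop, and
$|D_\gamma|\ge3$ if it has one.
\item[(ii)] $\Pi=\prod_\gamma\Pi_\gamma$, where $\Pi_\gamma$ acts transitively
on $D_\gamma$ if this set is not empty. If $\gamma$ is branched, $\Pi_\gamma$ is
the symmetric group of $D_\gamma$. If not, $\Pi_\gamma=\Puz(H_\gamma)$, and
$H_\gamma$ is $2$-connected or has at most two vertices.
\item[(iii)] Distinct tokens in $D_\gamma$ and $D_\delta$ are adjacent in $G'$
if and only if $\gamma$ and $\delta$ are adjacent in $T$.
\end{enumerate}
\end{theorem}

On a cycle, moves preserve the cyclic order of the tokens. A sequence of moves
that returns the domino to its place reduces to a number of full turns. With
(M3), this proves the theorem for cycles; for $n=4$, the graph $G'$ is an edge
and $\Pi$ is trivial. We now assume that $G$ is not a cycle, so that
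\emph{every cycle of $G$ contains a branch vertex}.

\subsubsection{Types of tokens}

We record three facts about a class $\gamma$.
\begin{enumerate}
\item[(F1)] The edges with an end in $\gamma$ form a connected subgraph
$G_\gamma$, which is the union of the blocks meeting $\gamma$.
\item[(F2)] If $c\notin\gamma$, then $\gamma$ lies in one component of $G-c$.
\item[(F3)] If a $2$-connected block $B$ meets $\gamma$, and $\gamma\cap B$ has
no branch vertex, then $\gamma\subseteq B$.
\end{enumerate}
The first follows from the description of $T$. The second holds because each
generating pair of the equivalence relation lies in a $2$-connected block. The
third holds because a vertex of $B$ of degree $2$ lies in no other block.

In any position, define the \emph{type} of the token on $u$ as the class of the
second vertex of a path from $u$ to an end of the domino. If two such paths
have different first edges, these edges lie on a common cycle. So the type does
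not depend on the path. It is also unchanged by a move with pivot $v$. Indeed,
the moving token has the type of the class of $v$ before and after the move,
and for any other token we may use the same path to $v$. Thus $D_\gamma$ is the
set of tokens of type $\gamma$ in every position, and $\Pi$ preserves it.

A token of type $\gamma$ always stands on $N(\gamma)$. Suppose that $\gamma$ has
no loop, and put the domino on $vw$, with $v\in\gamma$. By (F2), every vertex of
$N(\gamma)\setminus\{w\}$ carries a token of type $\gamma$. If $\gamma$ has a
loop, it contains an odd cycle, of length at least $5$. With the domino on this
cycle, all tokens on it have type $\gamma$. This proves (i).

\subsubsection{Branched classes}

Write $\tau\equiv\tau'$ if $\tau=\tau'$ or if $\Pi$ contains the transposition
of these two tokens. This is an equivalence relation, preserved by $\Pi$. By
(M2), if the domino covers $v$, all tokens adjacent to $v$ are equivalent.

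\begin{lemma}\label{LemCycle}
Let the domino $vw$ lie on a cycle $C$ of length $L$, where $v$ is a branch
vertex. Number the tokens of $C$ in order, starting next to $v$. Then
$\tau_1\equiv\tau_3\equiv\tau_5\equiv\cdots$, with indices modulo $L-2$.
\end{lemma}

\begin{proof}
By (M3), it suffices to prove $\tau_1\equiv\tau_3$. A third neighbour of $v$
carries a token $\tau\equiv\tau_1$. If $\tau$ is not on $C$, the rotation along
$C$ gives $\tau\equiv\tau_3$.

Otherwise $\tau=\tau_j$, where $2\le j\le L-3$ since there is no triangle. The
rotation along $C$ gives $\tau_3\equiv\tau_{j+2}$. If $j=L-3$, then
$\tau_{j+2}=\tau_1$. If $j<L-3$, rotate along the cycle through
$v,\tau_j,\dots,\tau_{L-2},w$. This fixes $\tau_1$ and sends $\tau_j$ to
$\tau_{j+2}$, so that $\tau_1\equiv\tau_{j+2}$.
\end{proof}

In particular, \emph{if the domino lies on an odd cycle, all tokens on that
cycle are equivalent}. To see this, move the domino along the cycle until it
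covers a branch vertex.

\begin{lemma}\label{LemBlock}
Let $B$ be a $2$-connected block meeting a branched class $\gamma$. If the
domino lies in $B$, the tokens of type $\gamma$ standing on $B$ are equivalent.
\end{lemma}

\begin{proof}
Moves inside $B$ do not change the set of tokens standing on $B$. Suppose first
that $B$ is bipartite. By (F3), we may put the domino on an edge $vw$ of $B$,
where $v\in\gamma$ is a branch vertex. A token of type $\gamma$ on $B$ stands on
the side opposite to $v$. As $B$ is $2$-connected, it lies on a cycle through
$vw$, where it has an odd number. By Lemma~\ref{LemCycle}, it is equivalent to
the tokens adjacent to $v$.

If $B$ is not bipartite, put the domino on an odd cycle $C_0$ of $B$. Let $u$ be
a vertex of $B$ outside $C_0$. By $2$-connectivity, some path through $u$ meets
$C_0$ exactly in its two ends $a\ne b$. Together with one of the two arcs of
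$C_0$ from $a$ to $b$, it forms an odd cycle $C$. Move the domino along $C_0$ to
the edge of this arc at $a$. Then all tokens on $C_0$ are equivalent, and so are
all tokens on $C$. Each of the two cycles carries a token adjacent to $a$. Hence
the token on $u$ is equivalent to those on $C_0$.
\end{proof}

\begin{lemma}\label{LemBranched}
If $\gamma$ is branched, $\Pi$ contains the symmetric group of $D_\gamma$,
acting trivially on the other tokens.
\end{lemma}

\begin{proof}
Put the domino in $G_\gamma$, and let $v\in\gamma$ be one of its ends. A leaf of
$G$ is alone in its class, so $v$ is not a leaf. Let $\kappa$ be the
$\equiv$-class containing the tokens adjacent to $v$. If the domino lies in a
$2$-connected block $B$, then $\kappa$ contains the tokens of type $\gamma$ on
$B$, by Lemma~\ref{LemBlock}. A bridge has at most one end in $\gamma$, so
$\kappa$ never depends on the choice of $v$.

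The class $\kappa$ is unchanged by a move with pivot in $\gamma$, and by a move
inside a $2$-connected block. By (F2), every move inside $G_\gamma$ is of one of
these two kinds. Now let a token of type $\gamma$ stand on $u$. By (F1), there
is a shortest path in $G_\gamma$ from $u$ to the domino. Its second vertex $u_1$
lies in $\gamma$. Move the domino along this path until it covers $u_1$. The
token has not moved and is adjacent to $u_1$, so it belongs to $\kappa$. Thus
$D_\gamma\subseteq\kappa$.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{ThmDerived}}

Let $\gamma$ be a class that is not branched. If it meets no $2$-connected
block, it is a single vertex of degree at most $2$. Then $|D_\gamma|\le1$ and
there is nothing to prove. Otherwise, by (F3), it lies in a $2$-connected block
$B$. As $B$ contains a branch vertex, $B$ is bipartite, $\gamma$ is one of its
sides, and the other side $N(\gamma)$ lies in a branched class $\delta$. The
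block $B$ arises by subdividing every edge of a multigraph with underlying
simple graph $H_\gamma$. So $H_\gamma$ is an edge or is $2$-connected.

By (i), the tokens of type $\gamma$ always occupy all vertices of $N(\gamma)$
but one. Such a token moves only when the pivot lies in $\gamma$, and this is a
move of the ordinary puzzle on $H_\gamma$. Hence $\Pi$ acts on $D_\gamma$
through a subgroup of $\Puz(H_\gamma)$. Conversely, a closed walk of the empty
vertex in $H_\gamma$ is realized by moving the domino along the corresponding
closed walk in $B$. All pivots then lie in $\gamma\cup\delta$, so only tokens of
these two types move. By Lemma~\ref{LemBranched}, the effect on $D_\delta$ can
be undone. Thus $\Pi$ contains $\Puz(H_\gamma)$, acting trivially outside
$D_\gamma$.

For transitivity, put the domino on $vw$ with $v\in\gamma$. Any token of type
$\gamma$ lies on a cycle through $vw$, where it has an odd number. By (M3), it
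is in the orbit of the unique token adjacent to $v$. This proves (ii).

Let two tokens stand on adjacent vertices $u$ and $u'$. Take a shortest path
from $\{u,u'\}$ to the domino, and say that it begins with $u',u''$. The types
of the two tokens are the classes of $u'$ and $u''$, which are adjacent in $T$.

Conversely, let $\gamma$ and $\delta$ be adjacent in $T$, with $D_\gamma$ and
$D_\delta$ nonempty. Take an edge $vv'$ with $v\in\gamma$ and $v'\in\delta$. By
(i), neither end is a leaf. As there is no triangle, this edge extends to a path
$z,v,v',z'$. With the domino on $zv$, the tokens on $v'$ and $z'$ are adjacent
and have types $\gamma$ and $\delta$. By (ii), $\Pi$ is transitive on the pairs
of distinct tokens with these types; for $\gamma=\delta$, note that a class with
a loop is branched. This proves (iii).\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ThmFinite}]
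In Theorem~\ref{ThmDerived}, $D_\gamma$ is empty only when $\gamma$ is a leaf of
$G$, hence of $T$. So a derived graph is connected or has no edge, and the
sequence $(G_k,\Pi_k)$ is well defined.

For $k<K$, Corollary~\ref{CorExact} applies to $G_k$ with $W=\Pi_k$. This is
clear if $k=0$, or if $G_{k-1}$ is a cycle of length at least $5$. In the other
cases, the quotient graph of $G_{k-1}$ has no loop, since $G_k$ has no triangle.
So tokens of the same type have the same neighbours in $G_k$. We obtain
surjective morphisms of graded algebras
\[\Sol(G)=\Sol(G_0)^{\Pi_0}\longrightarrow\Sol(G_1)^{\Pi_1}\longrightarrow
 \cdots\longrightarrow\Sol(G_K)^{\Pi_K},\]
with kernels $(\Delta_{G_k}\C[V_k])^{\Pi_k}$. If $G_K$ has no edge, then
$\Delta_{G_K}=1$ and the last algebra is $\C[V_K]^{\Pi_K}$. Otherwise it is
$\C\oplus(\Delta_{G_K}\C[V_K])^{\Pi_K}$, by Proposition~\ref{PropTriangle}. This
gives the chain of ideals. Equation \eqref{EqHilbFinite} follows from Molien's
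formula.
\end{proof}

\begin{example}\label{ExComplete}
For the complete bipartite graph $G=K_{a,b}$ with $a,b\ge1$, we find
$G'=K_{a-1,b-1}$ and $\Pi=\SG_{a-1}\times\SG_{b-1}$. By
Corollary~\ref{CorExact}, the Hilbert series of Stembridge's algebra
$\Sol(G)^{\SG_a\times\SG_b}$ is
\[b_{a,b}(q)=\sum_{k=0}^{\min(a,b)}
 \frac{q^{(a-k)(b-k)}}{(q)_{a-k}\,(q)_{b-k}}.\]
This formula also holds when $ab=0$. The corollary shows further that every
element of $\Sol(G)$ is supersymmetric up to a multiple of $\Delta_G$. So the
symmetry hypothesis is automatic in degrees less than $ab$.
\end{example}

\begin{example}
Subdivide each edge of $\theta_0$ once. The resulting graph has $15$ vertices
and $16$ edges, with $G'=K_{6,7}$ and $\Pi=\mathrm{PGL}_2(5)\times\SG_7$. Let
$\mu(q)$ be the Hilbert series of the invariants of $\mathrm{PGL}_2(5)$ in six
variables. Then the Hilbert series of $\Sol(G)$ is
\[\frac{q^{16}}{(1-q)^{15}}+\frac{q^{42}\,\mu(q)}{(q)_7}+b_{5,6}(q).\]
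\end{example}

\section{Solution on an infinite graph}\label{SectInfinite}

In this section, $G$ is infinite and connected.

\subsection{Symmetries forced by the equation}

Fix a nonconstant $f\in\Sol(G)$. Let $G_f\supseteq G$ be the graph of all pairs
along which $f$ cancels. Call two vertices \emph{exchangeable} if $f$ is
symmetric in the two corresponding variables. Their transposition is then an
automorphism of $G_f$.

\begin{lemma}\label{LemAdjacent}
Exchangeable vertices are not adjacent in $G_f$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $G_f$. By Lemma~\ref{LemWidth}(ii), $f$ has a monomial
whose support has maximal size and contains $u$ but not $v$. By
Lemma~\ref{LemWidth}(i), exchanging $x_u$ and $x_v$ changes the sign of its
coefficient.
\end{proof}

\begin{lemma}\label{LemTwins}
Let $U$ be an infinite set of vertices, connected in $G_f$. Two vertices
$u,u'\notin U$ with a common $G_f$-neighbour $\rho\in U$ are exchangeable.
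\end{lemma}

\begin{proof}
Let $w\in U$ be a $G_f$-neighbour of $\rho$. Three applications of
Lemma~\ref{LemSlide}, as in (M2), show that $f_{\rho w}$ is symmetric in $x_u$
and $x_{u'}$. So every monomial of $g=f-(u\,u')f$ contains $x_\rho$ or $x_w$.
But $g$ cancels along the edges of $G_f$ inside $U$, and
$U\setminus\{\rho,w\}$ is infinite. By Lemma~\ref{LemWidth}(ii), $g=0$.
\end{proof}

A \emph{head} of $G$ with \emph{root} $\rho$ is a finite set $A$ of vertices
with the following properties in $G$:
\begin{itemize}
\item $\rho$ lies in an infinite connected set $U$ disjoint from $A$;
\item $A\cup\{\rho\}$ is connected, and $\rho$ has at least two neighbours in
$A$.
\end{itemize}

\begin{lemma}\label{LemHead}
Let $A$ be a head with root $\rho$. The graph induced by $G_f$ on
$A\cup\{\rho\}$ is complete bipartite. If its sides are $X$ and
$Y\sqcup\{\rho\}$, then $f$ is symmetric in the variables of $X$ and in those
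of $Y$.
\end{lemma}

\begin{proof}
Adjacency refers to $G_f$ in this proof. Let $X$ be the set of neighbours of
$\rho$ in $A$. Its elements are exchangeable by Lemma~\ref{LemTwins}. Fix two of
them, $a\ne a'$. Let $Y$ be the set of neighbours of $a$ in $A\setminus X$.
Every element of $X$ has this same set of neighbours in $A\setminus X$. The
elements of $Y$ are exchangeable, by Lemma~\ref{LemTwins} applied to
$U\cup\{a\}$.

Suppose that some $z\in A\setminus X$ is adjacent to some $y\in Y$. By
Lemma~\ref{LemTwins} applied to $U\cup\{a,y\}$, the vertices $z$ and $a'$ are
exchangeable. Then $z$ is adjacent to $\rho$, a contradiction. As
$A\cup\{\rho\}$ is connected, it follows that $A=X\sqcup Y$. By
Lemma~\ref{LemAdjacent}, there is no edge inside $X$ or inside $Y$.
\end{proof}

\begin{lemma}\label{LemTrichotomy}
If $G$ is neither a path nor a comet, it has arbitrarily large heads.
\end{lemma}

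\begin{proof}
As $G$ is not a path, it has a vertex $\rho$ of degree at least $3$. Take a
spanning tree containing all edges at $\rho$. We can remove two of its branches
at $\rho$ so that what remains is infinite. The two neighbours of $\rho$ in these
branches form a head.

Suppose that the heads have bounded size. Then all degrees are finite. Take a
largest head $A$, with root $\rho_1$. By K\"onig's lemma, there is an infinite
path $R=(\rho_1,\rho_2,\dots)$ disjoint from $A$. No vertex outside $A\cup R$ is
adjacent to $A\cup\{\rho_1\}$, since it could be added to $A$. For $i\ge2$, the
vertex $\rho_i$ has no neighbour $z$ outside $\{\rho_j:j\ge i-1\}$, since
$A\cup\{\rho_1,\dots,\rho_{i-1},z\}$ would be a larger head, with root $\rho_i$.
This also excludes chords of $R$. So $V=A\cup R$ and $G$ is a comet, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmInfinite}}

For paths, the result is Theorem~\ref{ThmPath} with alternating signs. By
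Lemma~\ref{LemTrichotomy}, two cases remain.

\subsubsection{Graphs with large heads}\label{SubsubLarge}

Let $f\in\Sol(G)$ be nonzero and homogeneous of degree $d\ge1$. Take a head $A$
of size at least $2d$, with root $\rho$. By Lemma~\ref{LemHead}, $f$ is
symmetric in the variables of a set $U_0$ of $d$ vertices, contained in $X$ or
in $Y$. Extend a spanning tree of $A\cup\{\rho\}$ to a spanning tree $G^*$ of
$G$. Give the vertices signs $\eps_v$ that alternate along the edges of $G^*$
and equal $+1$ on $U_0$. Put $p_k^\eps=\sum_v\eps_vx_v^k$.

Power sums generate the symmetric polynomials. So some polynomial $g$ in the
$p_k^\eps$, homogeneous of degree $d$ in the $x_v$, agrees with $f$ when the
variables outside $U_0$ are set to zero. The difference $f-g$ lies in
$\Sol(G^*)$, has degree at most $d$, and has no monomial with support in $U_0$.
By Lemma~\ref{LemWidth}(ii), $f=g$.

Vertices of equal sign are therefore exchangeable. By Lemma~\ref{LemAdjacent},
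$G$ is bipartite and the signs give its two sides. Thus $\Sol(G)=\C$ if $G$ is
not bipartite. If $G$ is bipartite, the $p_k^\eps$ are solutions, and we have
shown that they generate $\Sol(G)$. They are algebraically independent because
one side is infinite.

\subsubsection{Comets}

Let $G$ be a comet with finite part $H$. We apply Lemma~\ref{LemHead} to the
head $H-\rho_1$. If there is a nonconstant solution, then $H$ is bipartite, and
so is $G$. This completes the proof of (iv).

Suppose that $G$ is bipartite of shape $(r,s)$, and let $X$ and
$Y\sqcup\{\rho_1\}$ be the sides of $H$. Put $W=\SG_X\times\SG_Y$. By
Lemma~\ref{LemHead}, $\Sol(G)$ consists of the $W$-invariant polynomials that
cancel along the pairs $\rho_i\rho_{i+1}$ and along all pairs between $X$ and
$Y\sqcup\{\rho_1\}$. List the vertices in the order $Y,X,\rho_1,\rho_2,\dots$.
These polynomials are then exactly the $W$-invariant ones that satisfy
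\eqref{EqDiffSigns} and \eqref{EqSameSigns} for $\eps(r,s)$. So
Theorem~\ref{ThmPath} gives $\Sol(G)\simeq\QSym_{r,s}$.

For even $l\ge2$, let $\Gamma_l$ be the complete bipartite graph between $X$ and
$Y\sqcup\{\rho_1\}$, together with the path $\rho_1,\dots,\rho_l$. Let
$\Gamma_0=K_{r,s}$. In each degree, $\Sol(G)$ is the inverse limit of the spaces
$\Sol(\Gamma_l)^W$, under the maps that set the last two variables to zero. With
$e_0=\rho_{l-1}\rho_l$, Theorem~\ref{ThmDerived} gives $\Gamma_l'=\Gamma_{l-2}$
and $\Pi(\Gamma_l)=W$. The graph $\Gamma_l$ has $r(s+1)+l-1$ edges, and
$\Delta_{\Gamma_l}$ is $W$-invariant. By Corollary~\ref{CorExact} and
Example~\ref{ExComplete}, the Hilbert series of $\Sol(G)$ is
\[b_{r,s}(q)+\sum_{l=2,4,\dots}\frac{q^{r(s+1)+l-1}}{(q)_r\,(q)_s\,(1-q)^l},\]
which sums to \eqref{EqHilbComet}.

The algebra $\QSym_{r,s}$ contains the power sums $M_{(k)}$, hence $\Sym$. It is
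larger than $\Sym$, since its Hilbert series has a pole at $q=1/2$. It does not
contain $M_{(1,2)}$, which is not symmetric in two variables of $X$.\qed

\begin{example}
The smallest comet is an infinite path with two leaves attached to its first
vertex. Its shape is $(2,0)$, and the Hilbert series is
\[\frac{1-q-q^2}{(1-q^2)(1-2q)}=1+q+2q^2+3q^3+6q^4+11q^5+\cdots.\]
In degree $4$, the algebra $\QSym_{2,0}$ is spanned by the symmetric functions
and $M_{(1,1,2)}$.
\end{example}

\section{The noncommutative setting}\label{SectNC}

We now take noncommuting variables $a_v$, so that monomials are words. Supports
and widths are defined as before. Lemmas~\ref{LemSlide} and~\ref{LemWidth}
remain true, since their proofs do not use commutativity.

A word $u=u_1\cdots u_m$ is \emph{packed} if its set of letters is
$\{1,\dots,r\}$ for some $r$. For such a word, put
\[P_u(\A_\eps)=\sum_{(j_1,\dots,j_r)\text{ admissible}}
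 \eps_{j_1}\cdots\eps_{j_r}\;a_{j_{u_1}}\cdots a_{j_{u_m}}.\]
When $J$ is infinite and all signs are positive, these series form the usual
basis $(P_u)$ of $\WQSym$. For $\eps_j=(-1)^j$, they are the series $P_u(\A)$ of
\cite[Section 5]{AFNT}. We define $F(\A_\eps)$ by linearity.

\begin{proof}[Proof of Theorem~\ref{ThmNC}]
The series $P_u(\A_\eps)$ is the image of the degree $r$ part of
\eqref{EqProduct} under
$z_{j_1}\cdots z_{j_r}\mapsto a_{j_{u_1}}\cdots a_{j_{u_m}}$. Every monomial
with a support of size $r$ has this form for a unique packed word $u$ and unique
$j_1<\dots<j_r$. So the proof of Theorem~\ref{ThmPath} applies with $u$ in place
of $I$.

To see that $F\mapsto F(\A_\eps)$ is multiplicative, we adapt an argument of
\cite[Section 5]{AFNT}. We may assume that $J$ is finite, since each monomial
involves finitely many variables. Extend $\eps$ to a sequence $\eps'$ by adding
infinitely many positive signs on the right. The solutions of
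\eqref{EqDiffSigns} and \eqref{EqSameSigns} form an algebra, so
$F_1(\A_{\eps'})F_2(\A_{\eps'})=F_3(\A_{\eps'})$ for some $F_3$. Setting the old
variables to zero gives $F_3=F_1F_2$. Setting the new variables to zero then
gives the claim.

The isomorphisms of Section~\ref{SectInfinite} were deduced from
Theorem~\ref{ThmPath} and Lemmas~\ref{LemSlide} and~\ref{LemWidth}.
Commutativity entered only through the power sums in Section~\ref{SubsubLarge}.
We replace products of power sums with the series
\[p_\pi^\eps=\sum_{\varphi}\Big(\prod_{B\in\pi}\eps_{\varphi(B)}\Big)\,
 a_{\varphi(1)}\cdots a_{\varphi(d)}.\]
Here $\pi$ is a set partition of $\{1,\dots,d\}$, and $\varphi$ runs over the
maps from $\{1,\dots,d\}$ to $V$ that are constant on each part $B$ of $\pi$.
The sums over the values $\varphi(B)$ are independent, so $p_\pi^\eps$ cancels
along every pair of vertices of opposite signs. It is symmetric in the variables
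of each sign.

On variables of one sign, $p_\pi^\eps$ restricts, up to sign, to the element
$p_\pi$ of the power sum basis of $\WSym$ \cite{RS}. These restrictions span the
homogeneous symmetric polynomials of degree $d$ in the variables of $U_0$. The
argument of Section~\ref{SubsubLarge} now shows that there is no nonconstant
solution unless $G$ is bipartite, and that the $p_\pi^\eps$ then span the
solutions. Restriction to an infinite side of $G$ is an algebra morphism which
sends this spanning family to a basis of $\WSym$. It is therefore an
isomorphism.
\end{proof}

\section{Further questions}

Theorem~\ref{ThmFinite} describes $\Sol(G)$ through a chain of ideals, and does
not provide generators and relations. It would be useful to have explicit lifts
of the successive quotients, like the functions $M_I(\X_\eps)$ for paths.

The exact sequence of Proposition~\ref{PropExact} relies on division by linear
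forms, and we have not found a noncommutative substitute for it. The
noncommutative analogues of the Hilbert series \eqref{EqHilbComet} and
\eqref{EqHilbFinite} are thus left open.

\end{document}
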